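# Hénon Maps, Saddle Points and Siegel Disks

Claude

*Autonomous unpublished manuscript*

**Abstract.** An area-preserving polynomial automorphism of $\mathbb C^2$ with positive entropy cannot be linearized, even formally, at any of its saddle periodic points. It follows that the multipliers of a linearizable periodic point are algebraic numbers all of whose conjugates lie on the unit circle. In particular, area-preserving Hénon maps defined by monic polynomials over the algebraic integers have no Siegel disks of any period. The proofs rest on a rigidity theorem for invariant holomorphic cylinders.

## 1 Introduction

Let $f:\mathbb C^2\to\mathbb C^2$ be a *Hénon map*, that is, a composition
$$f=h_m\circ\dots\circ h_1,\qquad h_j(x,y)=(y,\,P_j(y)-\delta_jx),\qquad d_j:=\deg P_j\ge2,\quad \delta_j\ne0. \tag{1.1}$$
It has degree $d=d_1\cdots d_m$ and Jacobian $\delta=\delta_1\cdots\delta_m$. Every polynomial automorphism of positive entropy is conjugate to such a map [FM]. The *multipliers* of a point $p$ of period $n$ are the eigenvalues of $(df^n)_p$. The point is a *saddle* if one multiplier lies inside the unit circle and the other outside. We say that $f$ is *formally linearizable* at $p$ if a formal change of coordinates conjugates $f^n$ to $(df^n)_p$. A *Siegel disk* is a neighborhood of $p$ on which $f^n$ is holomorphically conjugate to a unitary map, resonances being allowed.

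When $|\delta|=1$, the bounded Fatou components of $f$ are rotation domains [BS2, FS]. Siegel's theorem produces many of them, but only if $\delta$ is not a root of unity; see Bedford [B2] for a survey. If $\delta=1$, the multipliers $\lambda^{\pm1}$ are resonant. Unless $\lambda$ is a root of unity, $f^n$ then has a Birkhoff normal form
$$(z,w)\mapsto\bigl(z\,h(zw),\ w/h(zw)\bigr),\qquad h(0)=\lambda,$$
which converges at a saddle by Moser [Mo]. Linearizability means that $h$ is constant.

For a given map and point one can try to exclude this by computing coefficients of $h$. The problem is to exclude it for all degrees and periods. This cannot follow from algebraicity and positive entropy alone, since automorphisms of abelian surfaces are linear at their saddles. The elliptic case bears on a question of Bedford [B1, Question 2], who asks whether a real area-preserving Hénon map can have a bounded Fatou component meeting $\mathbb R^2$. The same resonance is left open by McMullen's theorem on projective K3 surfaces [Mc, Theorem 7.2], as Cao [Ca] points out.

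We settle the problem for saddles of Hénon maps.

**Theorem 1.1.** *A Hénon map whose Jacobian is a root of unity is not formally linearizable at any saddle periodic point. If it is formally linearizable at some periodic point, then the multipliers are algebraic numbers but not algebraic integers, and all their conjugates lie on the unit circle.*

**Theorem 1.2.** *Suppose that in (1.1) the $P_j$ are monic, that their coefficients and the $\delta_j$ are algebraic integers, and that $\delta$ is a root of unity. Then $f$ is not formally linearizable at any periodic point. In particular $f$ has no Siegel disk, and every periodic point lies in the Julia set.*

The elliptic case is not settled in full. We do not exclude the exceptional multipliers in Theorem 1.1, such as $(3+4i)/5$, nor Fatou components without periodic points.

A linearizable saddle is surrounded by invariant copies of $\mathbb C^*$, on all of which $f$ acts with the same multiplier. Most of this article is devoted to showing that no such family exists.

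**Theorem 1.3.** *Let $\delta=1$ and $|\lambda|>1$. If $\Psi:\mathbb D\times\mathbb C^*\to\mathbb C^2$ is holomorphic and $\Psi(t,\lambda z)=f(\Psi(t,z))$, then the Jacobian of $\Psi$ vanishes identically.*

The passage from saddles to elliptic points is made by moving a multiplier off the unit circle with a field automorphism. Galois conjugates were used in this way to construct Siegel disks by McMullen [Mc] and by Iwasaki and Takada [IT, §7]. Our use of normalized subharmonic limits follows Eremenko and Sodin [ES]. The growth theory of subharmonic functions was applied to unstable manifolds of Hénon maps by Dujardin and Lyubich [DL], among others.

The article is organized as follows. In §2 we reduce Theorem 1.3 to the local constancy of an action $u$ on a moduli space of cylinders. In §3 we construct a superharmonic function on that space. Potential theory is prepared in §4, and §5 gives a method for moving in the moduli space by the minimum principle. Assuming that $u$ is not constant, we show in §6 that it becomes large with controlled energy. In §7 and §8 we push $u$ to infinity while keeping the cylinders comparatively small. In §9 we find an integer that must be both constant and unbounded during this process. Theorems 1.1 and 1.2 are deduced in §10.

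## 2 Invariant Cylinders

In §§2–9 we assume $\delta=1$ and fix $\lambda=e^{\ell}$ with $\operatorname{Re}\ell>0$. Constants $C,c>0$, and those implied by $\lesssim$ and $\asymp$, may depend on $f$ and $\ell$. We suppress the index of a sequence and pass freely to subsequences.

Choose an $m$-periodic sequence $b_n\neq0$ with $b_{n-1}=\delta_nb_n$, and rename $b_nP_n$ as $P_n$. The coordinates $(x_0,x_1)$ extend to polynomials $x_n$, $n\in\mathbb Z$, such that
$$b_nx_{n+1}+b_{n-1}x_{n-1}=P_n(x_n),\qquad x_n\circ f=x_{n+m}. \tag{2.1}$$
After translating the $x_n$, we may assume that $P_n$ has no term of degree $d_n-1$. The form $\omega=b_n\,dx_n\wedge dx_{n+1}$ is independent of $n$. Put $\langle x\rangle=(1+|x|^2)^{1/2}$ and
$$p_n=b_nx_nx_{n+1},\qquad X_n=\log\langle x_n\rangle,\qquad \Theta_n=X_n+X_{n+1},\qquad \Theta=\inf_n\Theta_n .$$
By (2.1), the two largest of $X_{n-1},X_{n+1},d_nX_n$ differ by $O(1)$. This has two consequences.

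- **(O1)** If $j<n<k$, then $2X_n\le\max(X_j,X_k)+C$.
- **(O2)** Suppose that $\Theta_n$ is large and $\Theta_{n\pm1}\ge\Theta_n-2$. Then $X_{n+2}=\max(X_n,d_{n+1}X_{n+1})+O(1)$ and $X_{j+1}=d_jX_j+O(1)$ for $j\ge n+2$, and similarly backwards. In particular $\Theta=\min(\Theta_{n-1},\Theta_n,\Theta_{n+1})$.

The Green functions $G^\pm=\lim d^{-k}\log^+\|f^{\pm k}\|$ are continuous and plurisubharmonic. They satisfy $G^\pm\circ f=d^{\pm1}G^\pm$ and $\max(G^+,G^-)=\max(X_0,X_1)+O(1)$; see [BS1, FS]. Hence
$$1+\Theta_n\asymp1+\max(d^{n/m}G^+,\,d^{-n/m}G^-),\qquad 1+\Theta\asymp1+\sqrt{G^+G^-}. \tag{2.2}$$

Let $L\to\infty$, and take a sequence of points at which $G^\pm=O(L)$ and $\Theta\le(1+o(1))L$. If $X_n/L\to\xi_n$ for all $n$ and $G^+/L\to g$, we call $(\xi,g)$ a *limit orbit*.

**Lemma 2.1.** *A limit orbit has $\inf_n(\xi_n+\xi_{n+1})\le1$. If equality holds, then the infimum is attained at some $n$, and $(\xi,g)$ is determined by $n$ and $\xi_n$. In that case*
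$$g\le\tfrac12\ \text{ if }n\ge1,\qquad g=\max(\xi_1,\xi_0/d_1)\ \text{ if }n=0,\qquad g\ge\tfrac23\ \text{ if }n\le-1,$$
*and $\xi_0\ge\frac23$ unless $n\in\{-1,0\}$.*

*Proof.* If $G^+/L$ or $G^-/L$ tends to $0$, the infimum is $0$ by (2.2). Otherwise the minimizing index stays bounded, and the infimum is attained and is at most $1$. If it equals $1$ and is attained at $n$, then $\xi_{n+2}=\max(\xi_n,d_{n+1}\xi_{n+1})\ge\frac23$ and $\xi_{j+1}=d_j\xi_j$ for $j\ge n+2$, and similarly backwards. Since $g=\lim d^{-k}\xi_{km+1}$, the assertions follow. □

A *cylinder* is an entire map $\Psi:\mathbb C\to\mathbb C^2$ with
$$\Psi(s+2\pi i)=\Psi(s),\qquad\Psi(s+\ell)=f(\Psi(s)).$$
We write $x_n,X_n,G^\pm,\dots$ also for their compositions with $\Psi$, and a prime for $d/ds$. Let $\mathcal D$ be the space of cylinders with the topology of locally uniform convergence. Translations of $s$ act on it. Put $\Gamma=2\pi i\mathbb Z+\ell\mathbb Z$, $\mathbb T=\mathbb C/\Gamma$, $\rho=\log d/\operatorname{Re}\ell$, and
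$$M^\pm=\max_s e^{\mp\rho\operatorname{Re}s}G^\pm(s),\qquad M=M^+M^- .$$
The function $M$ is continuous and translation invariant.

**Lemma 2.2.** *The space $\mathcal D$ is a locally finite-dimensional complex space. Every sequence on which $M$ is bounded has a subsequence that converges after translations.*

*Proof.* The functions $y_j(s)=x_j(s-j\ell/m)$, $j\in\mathbb Z/m$, satisfy
$$b_jy_{j+1}(s+\ell/m)+b_{j-1}y_{j-1}(s-\ell/m)=P_j(y_j(s)).$$
On the $k$-th Fourier coefficients the left side acts by a matrix whose inverse is $O(|\lambda|^{-|k|/m})$ for large $|k|$. In the Wiener algebra of $\operatorname{Re}s=0$ the equation thus reads $y=K_1y+K_2P(y)$, with $K_1,K_2$ compact and linear. Conversely, the same estimate, applied repeatedly in weighted Wiener algebras, shows that every solution is entire and that the two topologies agree. So $\mathcal D$ is the zero set of a holomorphic Fredholm map, which gives the first assertion.

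If $M$ is bounded, a translation makes both $M^\pm$ bounded, and Montel's theorem applies. □

Let $I_n$ be a primitive of the polynomial $P_n$, periodic in $n$. By (2.1) there are entire functions $F_n$ with
$$F_n'=b_{n-1}x_{n-1}x_n',\qquad F_{n+1}=F_n-I_n(x_n)+p_n .$$
Define the *action* $u$ and a second constant $v$, both independent of $n$, by
$$F_n(s+2\pi i)=F_n(s)+2\pi i\,u,\qquad F_n(s+\ell)=F_{n+m}(s)+v .$$
They are holomorphic and translation invariant on $\mathcal D$. Along a holomorphic disk $t\mapsto\Psi_t$ we write a dot for $\partial_t$ and $\Delta$ for the Laplacian in $t$.

**Lemma 2.3.** *We have $\Psi^*\omega=\dot u\,dt\wedge ds$ and $\dot v=\ell\dot u$.*

*Proof.* Write $\Psi^*\omega=w\,dt\wedge ds$. The function $w$ is entire and $\Gamma$-periodic in $s$, so it depends only on $t$. The function $k=\dot F_n-b_{n-1}x_{n-1}\dot x_n$ is independent of $n$, and $k'=w$. Its increments under $2\pi i$ and $\ell$ are $2\pi i\dot u$ and $\dot v$. □

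To prove Theorem 1.3 we argue by contradiction. **We assume from now on that $u$ is not constant on some irreducible component $\mathcal D_0$ of $\mathcal D$.** This component is closed and translation invariant, and $v-\ell u$ is constant on it. Through each of its points passes a holomorphic disk on which $u$ is not constant.

## 3 Energy

Fix a smooth function $\varphi:\mathbb R\to[0,1]$ equal to $1$ on $[-1,\infty)$ and to $0$ on $(-\infty,-2]$, and a large constant $C_0$. Put
$$\chi_n=\varphi(\Theta_n-C_0)\,\varphi(\Theta_{n-1}-\Theta_n)\,\varphi(\Theta_{n+1}-\Theta_n),$$
$$\beta_n=\chi_n\bigl(\langle x_{n+1}\rangle^2\,i\,dx_n\wedge d\bar x_n+\langle x_n\rangle^2\,i\,dx_{n+1}\wedge d\bar x_{n+1}\bigr).$$
By (O2), at most two of the $\chi_n$ are nonzero at any point, and $d^{\pm n/m}G^\pm\ge1$ on the support of $\chi_n$. Thus $\beta=\sum\beta_n$ is a smooth $f$-invariant form on $\mathbb C^2$. Let $\|\Psi'\|^2$ be the density of $\Psi^*\beta$, and define the *energy* by
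$$\mathcal E(\Psi)=\int_{\mathbb T}\Psi^*\beta .$$

**Lemma 3.1.** *Along every cylinder, $e^{2\Theta}\lesssim1+\mathcal E$. Moreover there is a constant $C_*>0$ such that $\Lambda:=\mathcal E-C_*|u|^2$ satisfies $\Delta\Lambda\le-|\dot u|^2$ on every holomorphic disk in $\mathcal D$.*

*Proof.* About a point of $\operatorname{supp}\chi_n$, take the bidisk $Q$ of radii $c\langle x_n\rangle$, $c\langle x_{n+1}\rangle$ in the coordinates $(x_n,x_{n+1})$, and rescale it to unit size. By (O2), the functions $X_{n-1},\dots,X_{n+2}$ have bounded derivatives of each order on it. Hence $|dd^c\beta|\lesssim\omega\wedge\bar\omega$. Integrating over $\mathbb T$ and using Lemma 2.3, we obtain $|\Delta\mathcal E|\lesssim|\dot u|^2$. This gives the second assertion.

If $\Theta=\Theta_n$ is large at a point of the cylinder, then $\chi_n=1$ on the corresponding $Q$, provided $c$ is small. The preimage of $Q$ in $\mathbb C/2\pi i\mathbb Z$ is relatively compact, because $G^\pm$ are bounded below on $Q$. Lelong's inequality gives $e^{2\Theta}\lesssim\int_{\mathbb C/2\pi i\mathbb Z}\Psi^*\beta_n\le\mathcal E$. □

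## 4 Subharmonic Limits

We use the following classical facts. Disks are denoted by $D(s,r)$, and $D(r)=D(0,r)$.

- *Compactness* [Hö, §3.2]. A locally bounded sequence of subharmonic functions $g_k$ has a subsequence converging in $L^1_{\rm loc}$, together with gradients, to a subharmonic function $g$. Hartogs' lemma gives $\limsup\max_Kg_k\le\max_Kg$ on compact sets $K$. Every point is a Lebesgue point of $g$.
- *Beurling's estimate* [GM, §III.9]. If $0\le g\le A$ is subharmonic on $D(1)$, and $g\le a$ on a path from $D(r)$ to $\partial D(1)$, then $g\le a+CA\sqrt r$ on $D(r)$.
- *The Denjoy–Carleman–Ahlfors theorem* [Ha, Chapter 8]. There are at most $\max(1,2\rho)$ nonconstant nonnegative subharmonic functions on $\mathbb C$ of order at most $\rho$ with disjoint positivity sets.

Suppose that $L\to\infty$, and that a sequence of cylinders satisfies $\Theta\le(1+o(1))L$, with $G^\pm=O(L)$ locally on an open set. Let $\xi_n$ and $g$ be the subharmonic limits of $X_n/L$ and $G^+/L$ there. By the Lebesgue point property and a diagonal argument,
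$$(\xi(s),g(s))\ \text{ is a limit orbit for every }s. \tag{4.1}$$

**Lemma 4.1.** *Consider a sequence of cylinders and numbers $L\ge1$ with $M^+=L$ and $G^+G^-=O(L^2)$. Let $g$ be the limit of $G^+/L$, and let $U^*$ be the largest open set on which $G^-/L$ is locally bounded. Then $g\not\equiv0$ and $\{g>0\}\subset U^*$. Every component of $U^*$ meeting $\{g>0\}$ is invariant under a nonzero element of $\Gamma$.*

*Proof.* We have $g\le e^{\rho\operatorname{Re}s}$, with equality somewhere by Hartogs' lemma.

Let $g(s_0)>0$. If $G^->AL$ at a point of $D(s_0,r)$, then by the maximum principle this holds on a path to $\partial D(s_0,1)$. On that path $G^+/L\le C/A$, so $G^+/L\le C/A+C\sqrt r$ on $D(s_0,r)$. For large $A$ and small $r$ this contradicts $g(s_0)>0$. Hence $s_0\in U^*$.

The restriction of $g$ to a component of $U^*/2\pi i\mathbb Z$, extended by zero, is subharmonic in $z=e^s\in\mathbb C$. So only finitely many components meet $\{g>0\}$, and multiplication by $\lambda$ permutes them. □

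**Lemma 4.2.** *Let $g\ge0$ be continuous and subharmonic on $\mathbb C^*$, with $g(\mu z)=Ag(z)$ for some $|\mu|>1$ and $A>1$. Let $0<a<b$. Suppose that $g$ is harmonic on $\{a<g<b\}$, and that $\{g<t\}$ has no relatively compact component for $a<t<b$. Then every component $V$ of $\{s:a<g(e^s)<b\}$ admits a conformal map $W$ onto the strip $a<\operatorname{Re}W<b$ with $\operatorname{Re}W(s)=g(e^s)$.*

*Proof.* The number of components of $\{g>t\}$ is finite. It is nondecreasing in $t$, since $g$ is unbounded on each component, and it is unchanged by $t\mapsto At$. Hence for $0<t<t'$ each component of $\{g>t\}$ contains exactly one component of $\{g>t'\}$.

Next, a loop $\gamma$ in $\{g>a\}$ has the same winding number about $0$ as about any $z$ with $g(z)\le a$. To see this, take $t>a$ close to $a$. The component of $\{g<t\}$ containing $z$ misses all $\mu^N\gamma$, $N\ge0$, and accumulates at $0$ or at $\infty$. In the first case we are done. In the second case both winding numbers vanish, for otherwise $\mu^N\gamma$ would separate $z$ from $\infty$.

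By the maximum principle and the hypothesis, $V$ is simply connected. Also $g$ is not constant on it. Suppose first that $\exp$ is not injective on $V$. Then its image is an annulus around $0$, which is relatively compact by the scaling relation. The function $g$ is constant on each of its two boundary components, and the conclusion follows by uniformizing the annulus.

Otherwise regard $V$ as a subset of $\mathbb C^*$ and take a Riemann map $\mathbb D\to V$. Almost every radius lands at a point where $g$ equals $a$ or $b$. Suppose that four radii, in cyclic order, give the values $a,b,a,b$. The first and third form an arc on which $g<t'$ for some $t'<b$. Follow the other two radii until $g>t'$, and join their ends inside $\{g>t'\}$. The resulting loop crosses the arc once, contrary to the previous paragraph.

Hence the values $a$ and $b$ are taken on complementary arcs of the circle, up to null sets. Thus $g$ is an affine function of the harmonic measure of an arc, which proves the lemma. □

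## 5 Markings

Let $\mathcal O\subset\mathcal D_0$ be open and translation invariant, let $L\ge1$, and put $\tau=\log(M/L^2)$. A *marking* of $\mathcal O$ with constants $(C_1,K)$ consists of the following data.

- Two complex spaces $\mathcal O^\pm$ with translation equivariant local isomorphisms to $\mathcal O$. Their points are called *marks*.
- On $\mathcal O^\pm$, a holomorphic *position* $s\in\mathbb C/2\pi i\mathbb Z$ that moves with translations, an invariant holomorphic function $a\ne0$, and an invariant continuous function $e\ge0$.
- An invariant continuous function $\Lambda_0\ge0$ on $\mathcal O$.

The *depth* of a mark is $\log(M^\pm/L)\pm\rho\operatorname{Re}s$. We require the following conditions.

- **(M1)** $|a|\le C_1$, $G^\pm(s)\ge L/C_1$, and $G^++G^-\le C_1L$ on $\overline D(s,|a|/C_1)$.
- **(M2)** Every $\Psi\in\mathcal O$ with $M>0$ has marks of both signs with $|a|\ge1/C_1$, $e\le1$ and depth at most $C_1$.
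- **(M3)** Take a sequence in one component of $\mathcal O^\pm$ with $|a|\ge1/K$, $e\le K$ and depth at most $K$. If its cylinders converge in $\mathcal O$ to one with $M>0$, then it has a convergent subsequence.
- **(M4)** For some $\alpha>0$ we have $\Delta\Lambda_0\le-\alpha|\dot u|^2$ and $\Delta e\le\alpha|\dot u|^2/K$ on all holomorphic disks.

**Proposition 5.1.** *For each $C_1\ge2$ there is $K>C_1$ with the following property. Suppose that $\mathcal O$ has a marking with constants $(C_1,K)$ and that $\Lambda_0(\Psi_0)\le C_1$. Then the component containing $\Psi_0$ of*
$$\{\Lambda_0<K,\ \ \tau<\max(\tau(\Psi_0),0)+K\}$$
*contains a sequence with no subsequence that converges in $\mathcal O$ after translations.*

*Proof.* We shall choose large numbers $N$, $R$, $K$ in this order. The other constants depend on $C_1$ but not on these.

By (M1), depths are at least $-\log C_1$. Suppose that $s_1$ is the position of a mark of sign $\pm$, that $\gamma\in\Gamma$, and that $s_1-\gamma$ lies in the disk (M1) of another mark. Since $G^\pm(s_1-\gamma)=e^{\mp\rho\operatorname{Re}\gamma}G^\pm(s_1)$, we have
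$$\mp\operatorname{Re}\gamma\le C. \tag{5.1}$$

For a pair of marks of opposite signs put $\zeta=s^--s^+$. Then $\tau-\rho\operatorname{Re}\zeta$ is the sum of the two depths. By (5.1) there is $C_2$ such that $\operatorname{Re}\zeta>C_2$ implies $\operatorname{dist}(\zeta,\Gamma)\ge|a^+|/C_1$. We consider only pairs with $\operatorname{Re}\zeta>C_2$.

Let $\mathcal G=\log\operatorname{dist}(\cdot,\Gamma)+O(1)$ be the Green function of $\mathbb T$. Off $\Gamma$ its Laplacian is a negative constant $-c_0$. Given a reference value $r\in\mathbb R$, define the *cost* of the pair by
$$\mathfrak c=-2\log|a^+|-\log|a^-|+\mathcal G(\zeta)+c_0\langle\operatorname{Re}\zeta-r\rangle+C_3 .$$
It is superharmonic on holomorphic disks. For suitable $C_3$,
$$\mathfrak c\ge\log\frac{C_1}{|a^+|}+\log\frac{C_1}{|a^-|}+c_0|\operatorname{Re}\zeta-r|, \tag{5.2}$$
where all three terms are nonnegative. If $\tau$ is large, a pair supplied by (M2), with $r=\operatorname{Re}\zeta$, satisfies $\mathfrak c+e^++e^-\le C_4$ and $\rho r=\tau+O(1)$.

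Suppose the conclusion fails, and put $\tau_j=\max(\tau(\Psi_0),0)+jR$. On the space of cylinders with $j$ pairs of marks put
$$\Lambda_j=\Lambda_0+\sum_{i\le j}(\mathfrak c_i+e_i^++e_i^-).$$
Starting from $y_0=\Psi_0$, we construct points $y_j$ of these spaces for $1\le j\le N$. They lie over the given component and satisfy $\tau(y_j)=\tau_j$ and $\Lambda_j(y_j)\le C_1+jC_4$.

Let $\mathcal W$ be the component containing $y_j$ of $\{\Lambda_j<\Lambda_j(y_j)+1,\ \tau<\tau_{j+1}\}$. By (5.2), on $\mathcal W$ we have $\rho\operatorname{Re}\zeta_i=\tau_i+O(N)$. Thus $\operatorname{Re}\zeta_i>C_2+1$ if $R$ is large. If $K$ is large, then $\mathcal W$ lies over the given component and all its marks obey the bounds in (M3). Hence $\Lambda_j$ attains its minimum on $\overline{\mathcal W}$.

By (M4), $\Delta\Lambda_j\le-\frac\alpha2|\dot u|^2$ when $K\ge4N$, so $\Lambda_j$ has no local minimum. The minimum is therefore attained where $\tau=\tau_{j+1}$. Adding a pair from (M2) there gives $y_{j+1}$.

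At $y_N$, at least $N/2$ of the pairs have cost at most $4C_4$. For these pairs $|a_i^\pm|\ge c$ and $\rho\operatorname{Re}\zeta_i=\tau_i+O(1)$. If $N$ is large, two of them, say $i\ne j$, have both $s_i^+-s_j^+$ and $s_i^--s_j^-$ within $c/C_1$ of $\Gamma$. Applying (5.1) in both directions gives $\operatorname{Re}(\zeta_i-\zeta_j)=O(1)$. Hence $R\le|\tau_i-\tau_j|=O(1)$, which is false for large $R$. □

## 6 Bounded Action

Fix $\Psi_*\in\mathcal D_0$, and in this section put $\mathcal O=\{\Lambda<\Lambda(\Psi_*)+1\}\subset\mathcal D_0$.

**Proposition 6.1.** *The action is unbounded on $\mathcal O$. In particular $\mathcal D_0$ contains cylinders with $|u|$ arbitrarily large and $\mathcal E\le(C_*+1)|u|^2$.*

The proof follows Lemma 6.2. Suppose that $u$ is bounded on $\mathcal O$. Then so is $\mathcal E$. By Lemma 3.1 and (2.2), $G^+G^-$ is uniformly bounded along all cylinders in $\mathcal O$.

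Apply Lemma 4.1, with $L=1$, to a sequence in $\mathcal O$ with $M^+=1$. On $U^*$ the sequence converges to a holomorphic map $\psi$, and $g=G^+\circ\psi$ there. So $g$ is continuous on $\mathbb C$, and $\psi$ is nonconstant on each component of $\{g>0\}$.

Let $\mathcal R$ be the space of all irreducible germs of analytic curves in $\{G^+>0\}\subset\mathbb C^2$. It is a disjoint union of Riemann surfaces, on which $f$ acts. The map $\psi$ lifts to $\tilde\psi:\{g>0\}\to\mathcal R$.

**Lemma 6.2.** *The map $\tilde\psi$ is an unbranched covering of a union of components of $\mathcal R$.*

*Proof.* Let $\mathcal R_0$ be a component meeting the image, and let $o\in\mathcal R_0$. Since $\{g>0\}$ has finitely many components in $\mathbb C^*$, some $f^k$ preserves $\mathcal R_0$. It acts freely and properly, because it multiplies $G^+$ by $d^k$.

In the quotient, choose a simple loop through the image of $o$ whose deck transformation is $f^j$ with $j>0$. Take a relatively compact annular neighborhood of it with smooth boundary, and let $\Sigma\ni o$ be its lift. There is a conformal map $\phi$ of $\Sigma$ onto the right half-plane with $\phi\circ f^j=A\phi$ and $A>1$. We have $\operatorname{Re}\phi=0$ on $\partial\Sigma$, and $\phi\to0$ as $G^+\to0$.

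Put $h=\operatorname{Re}(\phi\circ\tilde\psi)$ on $\tilde\psi^{-1}(\Sigma)$ and $h=0$ elsewhere. As a function of $z=e^s$ it is continuous and subharmonic, with $h(\lambda^jz)=Ah(z)$. A relatively compact component of $\{h<t\}$ would contain a closed regular level curve of $h$. The single-valued function $\operatorname{Im}(\phi\circ\tilde\psi)$ would be strictly monotone along that curve, which is absurd. Hence Lemma 4.2 applies for all $0<a<b$, and $o$ has an evenly covered neighborhood. □

*Proof of Proposition 6.1.* We construct a marking of $\mathcal O$ with $L=1$. We describe the positive marks; the negative ones are obtained by reversing time.

Let $(x,y)$ stand for $(x_0,x_1)$ or $(x_1,x_0)$, and put
$$\mathcal B(A)=\{|x|<A,\ |y|<A,\ G^+>1/A\}.$$
A *plaque* is a holomorphic graph $y=Y_0(x)$ over a disk $D(x_*,3/A)$ that is contained in $\mathcal B(A)$. There is an $A$ such that every $\Psi\in\mathcal O$ with $M^+=1$ contains a plaque, parametrized as $\Psi\circ\sigma$ with $|\sigma(x_*)|\le A$ and $|\sigma'(x_*)|\ge1/A$. Indeed, a sequence of counterexamples with $A\to\infty$ would have a limit $\psi$ that is an immersion somewhere in $\{g>0\}$, which is a contradiction. Fix such an $A$.

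A mark consists of an arbitrary plaque, regarded as a discrete label, and a holomorphic function $\sigma$ near $\overline D=\overline D(x_*,1/A)$, taken modulo $2\pi i$, such that
$$\Psi(\sigma(x))=(x,Y(x))\in\mathcal B(2A)\qquad(x\in\overline D).$$
Such a $\sigma$ persists uniquely under small changes of $\Psi$. With $\varepsilon$ and $\alpha$ to be chosen, put
$$s=\sigma(x_*),\quad a=\sigma'(x_*),\quad e=\varepsilon^{-1}\|Y-Y_0\|^2_{L^2(D)},\quad \Lambda_0=\alpha(\Lambda-\inf\nolimits_{\mathcal O}\Lambda).$$

The map $\sigma$ is univalent, so by Koebe's theorem $\Psi$ is bounded on $D(s,|a|/4A)$. Since $G^+(s+k\ell)=d^kG^+(s)$, this also bounds $|a|$. Thus (M1) and (M2) hold with a constant $C_1$ depending only on $A$. Let $K$ be given by Proposition 5.1.

We claim that, if $\varepsilon$ is small, every mark with the bounds in (M3) extends to $D(x_*,2/A)$ with $\Psi\circ\sigma$ in $\mathcal B(3A/2)$. Otherwise take counterexamples with $\varepsilon\to0$, normalized by $M^+=1$. Their positions are bounded. The plaques converge to a graph, and the maps $\sigma$ converge on $D$ to a univalent map $\sigma_\infty$ with values in $\{g>0\}$. Since $\varepsilon\to0$, the map $\psi\circ\sigma_\infty$ parametrizes the limit graph. By Lemma 6.2, $\sigma_\infty$ extends with this property to $D(x_*,3/A)$. By Rouché's theorem the maps $\sigma$ eventually extend as claimed. The claim and the compactness of univalent functions give (M3).

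Lemma 2.3 gives $|b_0\dot Y|=|\dot u\,\sigma'|$. The set $\sigma(D)$ projects to $\mathbb T$ with bounded multiplicity, since it injects modulo $2\pi i$ and $G^+\asymp1$ on it. So its area is bounded, and $\Delta e\le C\varepsilon^{-1}|\dot u|^2$. Thus (M4) holds for a large $\alpha>K$.

Choose $\Psi_0$ with $\Lambda_0(\Psi_0)\le1$. Since $\alpha>K$, the closure of $\{\Lambda_0<K\}$ in $\mathcal D_0$ lies in $\mathcal O$. Now Lemma 2.2 contradicts Proposition 5.1. □

## 7 Approximate Primitives

When $u$ is large, we patch the functions $F_n$ into a nearly holomorphic function with additive periods. Let $\eta_0>0$ be a small constant.

**Setup 7.1.** We are given a sequence in $\mathcal D_0$, a $\Gamma$-invariant open set $\Omega\subset\mathbb C$, and numbers $L=\log|u|+O(1)\to\infty$, $T$ and $0<\eta\le\eta_0$, such that
$$\log L=o(T),\qquad T=o(\eta L),\qquad \Theta\le L+o(\eta L),$$
and $G^\pm\le e^{o(T)}$ locally uniformly on $\Omega$. A function is *negligible*, written $\mathfrak n$, if its $L^2$ norm on each compact subset of $\Omega$ is $O(e^{(1-c\eta)L})$. Constants implied by $\lesssim$ do not depend on $\eta$.

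The Laplacian of $(1+X_n)^2$ in $s$ dominates $|x_n'|^2/\langle x_n\rangle^2$. By (2.2) it follows that
$$S:=1+\sum_{|n|\le3T}|x_n'|/\langle x_n\rangle$$
has local $L^2$ norm $e^{O(T)}$. Thus $e^{(1-c\eta)L}S$ is negligible. Note also that $\|\Psi'\|\lesssim e^{\Theta}S$.

Put $\epsilon=1/(10d)$. Our normalization of $P_n$ gives $I_n/P_n=x/(d_n+1)+O(1/x)$. Let $Q_n(x)$ equal $x/(d_n+1)$ for $\log\langle x\rangle\le\epsilon L$ and $I_n/P_n$ for $\log\langle x\rangle\ge2\epsilon L$, interpolated by a fixed smooth cutoff in $\log\langle x\rangle/L$. Define
$$A_n=F_n-b_{n-1}x_{n-1}Q_n(x_n)=F_{n+1}-p_n+b_nx_{n+1}Q_n(x_n)+(I_n-Q_nP_n)(x_n). \tag{7.1}$$
The last term is $O(e^{0.2L})$ and has negligible differential. Hence
$$|A_n-F_{n+1}|+|A_{n+1}-F_{n+1}|\lesssim|p_n|+e^{0.2L}. \tag{7.2}$$

Let $\kappa_n$ be the product of two fixed smooth cutoffs. The first is a function of $X_n/L$, equal to $1$ below $0.55$ and to $0$ above $0.6$. The second is a function of $(n+m\operatorname{Re}s/\operatorname{Re}\ell)/T$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Put
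$$Z=\frac{\sum\kappa_ne^{-\eta X_n}A_n}{\sum\kappa_ne^{-\eta X_n}},\qquad \varrho_n=\kappa_n\kappa_{n+1}e^{-\eta|X_n-X_{n+1}|},\qquad \Pi=\sum\varrho_np_n .$$
On compact subsets of $\Omega$, at each point some $\kappa_n$ equals $1$. Indeed, take $n$ with $\Theta_n\le1.01L$. If $|n|\le3T/4$, then $n$ or $n+1$ will do. Otherwise (2.2) shows that $X_k=O(1)$ for $k=\lfloor T/2\rfloor$ or $k=-\lfloor T/2\rfloor$.

Call $j$ *active* at a point if $X_j,X_{j+1}\le0.6L$ and $\Theta_j\ge0.95L$. At such a point put $J=|x_jx_{j+1}'|+|x_{j+1}x_j'|$.

**Lemma 7.2.** *The function $\Pi$ is $\Gamma$-periodic, while $Z$ increases by $2\pi iu$ and $v$ under $2\pi i$ and $\ell$. On compact subsets of $\Omega$ the following hold.*

1. *$|dZ|\lesssim\|\Psi'\|+\mathfrak n$ and $|\bar\partial Z|\lesssim\eta\|\Psi'\|+\mathfrak n$.*
2. *Where $j$ is active, $J\lesssim|\partial Z|+|p_j'|+\mathfrak n$.*
3. *$|\bar\partial Z|+|\bar\partial\Pi|\lesssim\eta(|\partial Z|+|\partial\Pi|)+\mathfrak n$.*
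4. *Where $X_0\le0.6L$, we have $|Z-F_1|+|\Pi|\lesssim|p_0|+e^{0.96L}$. Where $X_0\le0.34L$, we have $Z=A_0+O(e^{0.96L})$.*

*Proof.* The periods follow from the definitions.

Suppose $X_n\le0.6L$. Then the smaller of $\Theta_{n-1},\Theta_n$ either equals $\Theta$ or is at most $0.9L+C$. To see this, say $\Theta_n\le\Theta_{n-1}$. If $\Theta_n\le\Theta_{n+1}$, apply (O2). If not, then $X_{n+2}<X_n$, and (O1) applies.

Use the expression in (7.1) that involves this smaller pair. Since $Q_n(x)-x/(d_n+1)=O(e^{-\epsilon L})$, we obtain
$$\bar\partial A_n=\mathfrak n,\qquad |dA_n|\lesssim\|\Psi'\|+\mathfrak n .$$

Suppose that no index is active. By (O1), all consecutive sums between two indices with $X_n\le0.6L$ are at most $0.95L$. By (7.2), the relevant $A_n$ differ by $O(Te^{0.95L})$. The normalized weights in $Z$ have differentials $O(TSe^{0.55\eta L})$. So the terms of $dZ$ containing these differentials are negligible, and so is $d\Pi$. This proves (1), (3) and (4) at such points.

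Suppose that $j$ is active. Then $X_j,X_{j+1}\ge0.35L$, so all other $X_n$ exceed $0.7L-C$, and $\Theta=\Theta_j$. In particular $J\lesssim\|\Psi'\|$. Moreover $d^{\pm j/m}G^\pm\ge1$, so $j=o(T)$ and the second cutoffs in $\kappa_j,\kappa_{j+1}$ equal $1$.

The smaller of $X_j,X_{j+1}$ is below $0.55L$, so the two weights in $Z$ have ratio $\varrho_j$. The first cutoff varies only where $|X_j-X_{j+1}|\ge0.09L$. Therefore $|p_j\,d\varrho_j|\lesssim\eta\varrho_jJ+\mathfrak n$. By (7.1),
$$|\bar\partial Z|+|\bar\partial\Pi|+|\partial\Pi-\varrho_jp_j'|\lesssim\eta\varrho_jJ+\mathfrak n,\qquad |\partial Z-F_{j+1}'|\lesssim|p_j'|+\eta J+\mathfrak n .$$
This gives (1). Since $J\asymp|F'_{j+1}|+|p_j'|$ and $\eta$ is small, it also gives (2). Multiplying (2) by $\varrho_j$ yields $\varrho_jJ\lesssim|\partial Z|+|\partial\Pi|+\mathfrak n$, whence (3).

Finally, $X_0\le0.6L$ forces $j\in\{-1,0\}$, $X_0\ge0.35L$ and $|p_j|\lesssim|p_0|$. So (4) follows from (7.2). □

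## 8 Large Action

Consider a sequence in $\mathcal D_0$ with
$$|u|\to\infty,\qquad \mathcal E=O(|u|^2),\qquad L=\log|u|+O(1). \tag{8.1}$$
Then $\Theta\le L+O(1)$ by Lemma 3.1, and $M\to\infty$ by Lemma 2.2. Translate so that $M^+=L$ and apply Lemma 4.1. Let $U$ be the union of the components of $U^*$ that meet $\{g>0\}$, and let $\xi_n$ be the limit of $X_n/L$ on $U$. Setup 7.1 holds with $\Omega=U$, $T=L^{1/2}$ and $\eta=L^{-1/4}$.

**Lemma 8.1.** *In this situation the following hold.*

1. *$dZ/u$ converges weakly on $U$ to $\vartheta\,ds$, where $\vartheta$ is holomorphic with isolated zeros.*
2. *On $U$ we have $\min_n(\xi_n+\xi_{n+1})=1$, and the $\xi_n$ are continuous. The function $g$ is continuous on $\mathbb C$.*
3. *Each component $V$ of $\{\frac12<g<\frac23\}$ has a conformal map $W$ onto the strip $\frac12<\operatorname{Re}W<\frac23$, with $\operatorname{Re}W=g=\xi_1=1-\xi_0$.*
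4. *$Lp_0/u\to\vartheta/W'$ locally uniformly on $V$, and $x_1'/(Lx_1)\to W'$ locally uniformly on $V\setminus\{\vartheta=0\}$.*

*Proof.* (1) By Lemma 7.2(1), on each component of $U$ the functions $Z/u$, minus suitable constants, converge in $L^2_{\rm loc}$ to a holomorphic function. The component is invariant under some nonzero $\gamma\in\Gamma$. Since $v=\ell u+O(1)$, the limit increases by $\gamma$ under this translation. So it is not constant.

(2) By (4.1) the infimum is at most $1$. The set where it is less than $1$ is open. On that set $\|\Psi'\|\lesssim e^\Theta S$ is negligible by Hartogs' lemma, so $\vartheta=0$. Hence the set is empty.

If the minimum at $s$ is attained at $n$, then $\xi_n$ and $\xi_{n+1}$ are continuous at $s$, being upper semicontinuous with sum at least $1$. Every cluster value of $(\xi,g)$ at $s$ is a limit orbit with minimum $1$. It therefore equals $(\xi(s),g(s))$ by Lemma 2.1. Off $U$, the nonnegative upper semicontinuous function $g$ vanishes, so it is continuous there too.

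(3) By Lemma 2.1, $g=\xi_1=1-\xi_0$ on $V$, so $g$ is harmonic there. Suppose that $\{g<t\}$, with $\frac12<t<\frac23$, has a relatively compact component in $\mathbb C^*$. On its boundary $\xi_0=1-t$ and $\xi_1=t$. By the maximum principle for $X_0$ and $X_1$, the component lies in $U$, and $\xi_0\le1-t$, $\xi_1\le t$ on it. Then (2) forces $g=t$ on it, a contradiction. Now apply Lemma 4.2.

(4) Near a point $s\in V$, Hartogs' lemma gives $X_i\le(\xi_i(s)+\varepsilon)L$ for $i=0,1$, with $\varepsilon$ as small as we wish. There, either $\Theta_0\le(1-\varepsilon)L$ or $\Theta_0=\Theta$. Hence $|x_0x_1'|+|x_1x_0'|\lesssim\|\Psi'\|+\mathfrak n$. So the holomorphic functions $F_1'/u$ and $p_0'/u$ are locally bounded on $V$.

We have $F_1'=p_0x_1'/x_1$, and $x_1'/(Lx_1)\to W'\ne0$ in $L^1_{\rm loc}$. It follows that $p_0/u\to0$ locally uniformly. By Lemma 7.2(4), $F_1'/u\to\vartheta$, and hence $b_0x_1x_0'/u\to-\vartheta$. Thus $x_1$ eventually has no zeros on compact subsets of $V\setminus\{\vartheta=0\}$, and both limits hold there. The first extends to $V$ by the maximum principle. □

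Given $A$ and $L$, consider the cylinders in $\mathcal D_0$ with $|\log|u|-L|\le A$ and $\mathcal E\le A|u|^2$. Put
$$q=Le^{-L}p_0,\qquad a=Lx_1/x_1' .$$
Call $s$ a *candidate* if $0.55L\le\log|x_1(s)|\le0.6L$, if $1/L\le|q(s)|\le L$, and if its depth $\log(M^+/L)+\rho\operatorname{Re}s$ is at most $A$.

**Lemma 8.2.** *There is $C_1\ge C_*+2$, depending only on $f$ and $\ell$, and for each $A\ge C_1$ there is $C_A\ge2$, such that the following hold for every $\varepsilon>0$ and all $L\ge L(A,\varepsilon)$.*

1. *Every candidate has $|q|\le C_A/2$.*
2. *Every candidate with $|q|\ge\varepsilon$ has $x_1'\ne0$ and satisfies (M1), for the sign $+$, with strict inequalities.*
3. *There is a candidate with $|q|\ge1/C_A$, $|a|\ge1/C_1$ and depth at most $C_1$.*

*Proof.* It suffices to examine sequences with $L\to\infty$, normalized by $M^+=L$.

A sequence of candidates is bounded modulo $2\pi i$, so let it converge to $s_\infty$. At the candidates, $(X_0,X_1)/L\to(1-t,t)$ with $0.55\le t\le0.6$, and $G^+/L\to t$. All other consecutive sums have limits greater than $1$. By Hartogs' lemma, $s_\infty\in U$ and the $\xi_n(s_\infty)$ dominate these limits. Lemma 8.1(2) then forces $g(s_\infty)=t$. So $q$ is bounded at the candidates by Lemma 8.1(4), which proves (1).

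If $|q|\ge\varepsilon$, then $\vartheta(s_\infty)\ne0$ and $a\to a_\infty=1/W'(s_\infty)$. Koebe's theorem for $W^{-1}$ gives $D(s_\infty,|a_\infty|/80)\subset V$. Since $s_\infty+\ell\notin V$, we have $|a_\infty|\le80|\ell|$. On the disk of half this radius, $G^\pm\le2L$ eventually. This proves (2).

We have $0\le g\le e^{\rho\operatorname{Re}s}$, with equality on the right somewhere. So for each $t\in(0.55,0.6)$ the level set $\{g=t\}$ meets a fixed disk. Its components are unbounded by Lemma 8.1(3), so it has length at least $1$ in a larger fixed disk. On that disk $\int|\nabla g|^2\le C$, because $g$ is bounded and subharmonic. The coarea formula yields a point of the disk with $0.55<g<0.6$ and $|W'|\le C$, where $C$ is independent of $A$. Moving the point slightly, we may assume $\vartheta\neq0$ there. Now Lemma 8.1(4) gives (3). □

**Proposition 8.3.** *There is $K\geq C_*+1$ with the following property. Let $B\ge\log K$, and let $L$ be large in terms of $B$. Suppose that $\Psi_0\in\mathcal D_0$ has $\log|u|=L-B$ and $\mathcal E\le K|u|^2$. Then $\Psi_0$ lies in a connected subset of $\mathcal D_0$ that contains a cylinder with $\log|u|=L$, and on which*
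$$L-KB\le\log|u|\le L,\qquad \mathcal E\le Ke^{2L},\qquad M\le e^K\max(M(\Psi_0),L^2).$$

*Proof.* Take $C_1$ from Lemma 8.2 and $K$ from Proposition 5.1. Neither depends on $B$. Put
$$\mathcal O=\{L-(K+1)B<\log|u|<L,\ \ \mathcal E<(K+1)e^{2L}\},$$
$$\Lambda_0=\frac{L-\log|u|}{B}+e^{-2L}\Lambda+C_*\ \ge\ \frac{L-\log|u|}{B}+e^{-2L}\mathcal E .$$
Then $\Lambda_0(\Psi_0)\le C_1$. Choose $A\ge K$, depending on $B$, so that Lemma 8.2 applies throughout $\mathcal O$.

A positive mark consists of a number $x_*$ with $0.55L\le\log|x_*|\le0.6L$, regarded as a discrete label, and a simple solution $s$ of $x_1(s)=x_*$. We require that $0<|q(s)|<C_A$ and that (M1) holds strictly. Let $a$ be as above, and put
$$e=\frac{\log C_A-\log|q(s)|}{2\log C_A}.$$
Negative marks are defined by reversing time, enlarging $C_1$ and $C_A$ beforehand if necessary.

Condition (M2) follows from Lemma 8.2. A limit of marks as in (M3) is a candidate with $|q|\ge C_A^{1-2K}$, so it is again a mark by Lemma 8.2(1) and (2). Since $e$ is harmonic on disks, (M4) holds with $\alpha=e^{-2L}$.

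By Proposition 5.1 and Lemma 2.2, the closure in $\mathcal D_0$ of the component described in that proposition is not contained in $\mathcal O$. Since $\Lambda_0\le K$ on this closure, it must reach $\log|u|=L$. It is the required set. □

Start from Proposition 6.1 and apply Proposition 8.3 repeatedly, letting $B\to\infty$ sufficiently slowly. After $i$ steps we have $i=o(\log|u|)$ and $\log M\le iK+O(\log\log|u|)$. Together with Lemma 3.1, this gives the following.

**Proposition 8.4.** *There are $\Psi_i\in\mathcal D_0$ with $|u|\to\infty$ and $\mathcal E\le K|u|^2$, and connected sets $\mathcal C_i\subset\mathcal D_0$ containing $\Psi_i$ and $\Psi_{i+1}$, such that, uniformly on $\mathcal C_i$ as $i\to\infty$,*
$$|u|\to\infty,\qquad \Theta\le(1+o(1))\log|u|,\qquad\log M=o(\log|u|). \tag{8.2}$$

## 9 Counting Zeros

For $|u|$ large, let $\nu(\Psi)$ be the number of zeros of $x_0$ in $\mathbb C/2\pi i\mathbb Z$ at which $|x_1|^2>|u|$, counted with multiplicity. At a zero with $|x_1|^2\ge|u|$, both $G^\pm$ exceed $1$ by (O2). So these zeros lie in a compact set, locally uniformly in $\Psi$. We show that $\nu(\Psi_i)$ is both unbounded and eventually constant.

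**Lemma 9.1.** *Along any sequence satisfying (8.1), $\nu$ is unbounded.*

*Proof.* Suppose that $\nu$ is bounded. In the notation of Lemma 8.1, put $O=\{s\in U:\xi_0<0.45\}$. This set contains $\{g=0.6\}$, so it is not empty. By Lemma 2.1, on $O$ we have $\xi_0+\min(\xi_{-1},\xi_1)=1$ and $g\ge\frac12$. Thus $\overline O\subset U$, $O\ne\mathbb C$, and $\xi_0=0.45$ on $\partial O$. We claim that $\xi_0$ is harmonic on $O$. This is clear where $\xi_{-1}\ne\xi_1$.

Where $\xi_{-1}=\xi_1$, we have $\xi_0\le\frac13$ and $\xi_1\le1$. Near such a point, $X_0\le0.34L$ and $X_1\le(1+\epsilon/2)L$. By Lemma 7.2(4) and (7.1), the function $Z$ differs there by $o(|u|)$ from the holomorphic function
$$H=F_1-\frac{d_0}{d_0+1}\,p_0 .$$
Hence
$$\frac{H'}u=\frac{b_0(x_0x_1'-d_0x_1x_0')}{(d_0+1)u}\longrightarrow\vartheta \tag{9.1}$$
uniformly near the point.

Let $h$ be the limit of $L^{-1}\log|x_0|$, possibly $-\infty$, so that $\xi_0=\max(h,0)$. On the open set $\{h<0\}$ we have $\xi_{\pm1}=1$, and (9.1) gives $\vartheta=0$. Hence this set is empty, and $h=\xi_0$.

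Away from the zeros of $\vartheta$, (9.1) shows that $|x_1|\ge e^{0.6L}$ at every nearby zero of $x_0$. These zeros are counted by $\nu$, so their number is bounded and $h$ is harmonic there. The isolated zeros of $\vartheta$ are removable, which proves the claim.

The function equal to $0.45-\xi_0$ on $O$ and to $0$ elsewhere is now bounded, subharmonic and nonconstant on $\mathbb C$. This is impossible. □

The next lemma is a form of Campanato's iteration. Fix $R_0=3|\ell|+4\pi$, and let $\|\cdot\|_t$ be the norm of $L^2(D(t))$.

**Lemma 9.2.** *Let $0<r\le R_0/3$, and let $\mathbf Z$ be a vector-valued Lipschitz function on $D(R_0)$ with $|\bar\partial\mathbf Z|\lesssim\eta|\partial\mathbf Z|+h$. Put*
$$\mathcal N=\sup_{r\le t\le R_0}t^{-3/2}\|\partial\mathbf Z\|_t,\qquad \varepsilon=\eta\mathcal N+r^{-3/2}\|h\|_{R_0},$$
*and let $\mathbf a$ be the mean of $\partial\mathbf Z$ on $D(r)$. If $\partial\mathbf Z$ is within $O(\varepsilon)$ of a constant in $L^2(D(R_0))$, then $\|d\mathbf Z-\mathbf a\,ds\|_t\lesssim\varepsilon t^{3/2}$ for $r\le t\le R_0$.*

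*Proof.* Let $\phi(t)$ be the distance from $\partial\mathbf Z$ to the constants in $L^2(D(t))$. The Beurling transform is an $L^2$ isometry. So on $D(t)$ the function $\partial\mathbf Z$ is within $\|\bar\partial\mathbf Z\|_t\lesssim\varepsilon t^{3/2}$ of a holomorphic function. Hence
$$\phi(t/2)\le\tfrac14\phi(t)+C\varepsilon t^{3/2}.$$
Since $\frac14<2^{-3/2}$, iteration gives $\phi(t)\lesssim\varepsilon t^{3/2}$. The means over $D(t/2)$ and $D(t)$ therefore differ by $O(\varepsilon t^{1/2})$. Summing over dyadic scales completes the proof. □

**Lemma 9.3.** *Along any sequence in $\mathcal D_0$ satisfying (8.2), eventually no zero of $x_0$ has $|x_1|^2=|u|$.*

*Proof.* Suppose the contrary, translate the zero to $s=0$, and put $L=\log|u|$. At $0$ we have $X_{\pm1}=L/2+O(1)$, $X_n\ge L-C$ for $|n|\ge2$, and $G^\pm\asymp L$. Hence $M^\pm\gtrsim L$, and so $M^\pm\le M=e^{o(L)}$. Setup 7.1 therefore holds with $\Omega=\mathbb C$, a small fixed $\eta$, and any $T=o(L)$ with $\log M=o(T)$.

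*Step 1: the size of $x_0$ and $x_1$ near the zero.* There is a path from $0$ to $\partial D(1)$ on which $G^-\gtrsim L$, and thus $G^+\lesssim L$ by (2.2). The same holds with the signs exchanged. Beurling's estimate gives $G^\pm\lesssim L$ on $D(M^{-2})$.

Rescale this disk to unit size, and let $\xi_n$ be the values at $0$ of the subharmonic limits of $X_n/L$. As in (4.1) they form a limit orbit. By Hartogs' lemma, $\xi_{\pm1}\ge\frac12$ and $\xi_n\ge1$ for $|n|\ge2$. Replacing $(n,s)$ by $(-n,-s)$ if necessary, we conclude that
$$\xi_0+\xi_1\le1,\qquad X_i\le(\xi_i+o(1))L\ \text{ on }D(2M^{-3})\quad(i=0,1). \tag{9.2}$$

*Step 2: non-degeneracy.* Apply Lemma 9.2 to $\mathbf Z=(Z,\Pi)$, with $h$ the negligible term in Lemma 7.2(3). Since $d\mathbf Z$ is $\Gamma$-periodic, Parseval's identity shows that $\partial\mathbf Z$ is within $\|\bar\partial\mathbf Z\|_{L^2(\mathbb T)}$ of a constant in $L^2(\mathbb T)$. So the hypothesis of that lemma holds.

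The period $2\pi iu$ of $Z$ gives $\mathcal N\gtrsim|u|$. Let $r\ge e^{-\theta L}$, where $\theta>0$ is small compared with $\eta$. Then $\varepsilon\le2\eta\mathcal N$, and the lemma gives $\mathcal N\lesssim|\mathbf a|r^{-1/2}+\eta\mathcal N$. As $\eta$ is small,
$$|\mathbf a|\gtrsim|u|\,r^{1/2},\qquad\|d\mathbf Z-\mathbf a\,ds\|_{3r}\lesssim\eta|\mathbf a|r . \tag{9.3}$$

*Step 3: the case $\xi_0<\frac12$.* By (9.2) and Cauchy's estimates, $p_0$ and $F_1'$ are bounded by $e^{(1+o(1))L}$ on $D(M^{-3})$. Both vanish at $0$, and
$$|p_0'(0)|=|b_0x_1(0)x_0'(0)|\le e^{(1/2+\xi_0+o(1))L}.$$
Take $r=e^{-\theta L}$, with $\theta$ also smaller than $\frac12-\xi_0$. On $D(r)$ we get $|p_0|+|F_1-F_1(0)|\le r^2e^{(1+o(1))L}$. By Lemma 7.2(4), the oscillation of $\mathbf Z$ obeys the same bound. Green's formula gives $|\mathbf a|\le re^{(1+o(1))L}$, contrary to (9.3).

*Step 4: the case $\xi_0=\xi_1=\frac12$.* Let $R(t)$ be the maximum of $\langle x_0\rangle$ and $\langle x_1\rangle$ on $\overline D(t)$. We have $\log R(M^{-3})\le(\frac12+o(1))L$. On the other hand $\log R(|\ell|)\ge L-C$, since $x_1(\ell)=x_{m+1}(0)$. There are only $o(L)$ dyadic scales in between. So there is $r\in[M^{-3},|\ell|]$ with
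$$\log R(r)\le0.52L,\qquad R(2r)/R(r)\to\infty .$$
Put
$$w=\min\bigl(1,\ R(r)/\langle x_0\rangle,\ R(r)/\langle x_1\rangle\bigr),\qquad \Pi_k=w^{k\eta}\kappa_0\kappa_1\,p_0\quad(k=1,2).$$

Where the index $0$ is not active, $d\Pi_k$ is negligible. Where it is active, $\kappa_0\kappa_1$ varies only where $w\le e^{-0.03L}$. Thus
$$|\bar\partial\Pi_k|+|\partial\Pi_k-w^{k\eta}\kappa_0\kappa_1p_0'|\lesssim\eta\,w^{k\eta}\kappa_0\kappa_1J+\mathfrak n .$$
By Lemma 7.2(2), it follows that
$$|\bar\partial\Pi_k|\lesssim\eta\bigl(|\partial\Pi_k|+\mathbf 1_{\{0\text{ active}\}}|\partial Z|\bigr)+\mathfrak n .$$

The function $\Pi_k$ has compact support in $\mathbb C/2\pi i\mathbb Z$, so $\partial\Pi_k$ and $\bar\partial\Pi_k$ have the same $L^2$ norm there. The support is covered by $O(T)$ fundamental domains of $\Gamma$, and by equivariance the error term remains negligible on it. The set where $0$ is active injects into $\mathbb T$. Hence the $L^2$ norm of $\partial\Pi_k$ is at most $C\eta\|\partial Z\|_{L^2(\mathbb T)}$ plus a negligible amount. So the argument of Step 2 gives (9.3) for $\mathbf Z=(Z,\Pi,\Pi_1,\Pi_2)$ as well.

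Put $E=\eta|\mathbf a|r$. By (9.3), Poincaré's inequality and Fubini's theorem, there is a constant vector $\mathbf c$ such that
$$\mathbf Z=\mathbf c+\mathbf as+O(E)$$
on two circles about $0$, with radii in $(r/2,r)$ and $(2r,3r)$.

On the inner circle $\Pi_1=\Pi_2=p_0$, and $p_0(0)=0$. So the last two components of $\mathbf c$ are $O(E)$, and those of $\mathbf a$ differ by $O(E/r)$. On the outer circle there is a point where $w\to0$, hence where $\Pi_2=o(\Pi_1)$. So the last two components of $\mathbf a$ are $O(E/r)$. Consequently $p_0=O(E)$ on the inner circle.

By (9.3), $E\ge e^{(1-o(1))L}$. Lemma 7.2(4) now shows that $\Pi$ and $Z-F_1$ are $O(E)$ on the inner circle. Since $F_1'(0)=0$, Cauchy's formula shows that the first two components of $\mathbf a$ are also $O(E/r)$. Thus $0<|\mathbf a|\le C\eta|\mathbf a|$, with $C$ independent of $\eta$. This is false for small $\eta$. □

*Proof of Theorem 1.3.* By Lemma 9.3 and Rouché's theorem, $\nu$ is locally constant on $\mathcal C_i$ for large $i$. So $\nu(\Psi_i)$ is eventually constant, contrary to Lemma 9.1. Hence $u$ is constant on every irreducible component of $\mathcal D$, and Lemma 2.3 gives the theorem. □

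## 10 Linearization and Galois Conjugates

*Proof of Theorem 1.1.* Passing to an iterate, we may assume that $\delta=1$ and that the point is fixed, with multipliers $\lambda^{\pm1}$.

Suppose that $|\lambda|>1$ and that $f(\Phi(z,w))=\Phi(\lambda z,\lambda^{-1}w)$, where $\Phi$ is a formal map tangent to the identity in eigencoordinates. Composing $\Phi$ with a formal map $(z\,a(zw),\,w\,b(zw))$, we can remove its nonlinear resonant terms degree by degree. The remaining coefficients are then determined recursively, by dividing by the nonzero numbers $\lambda^k-\lambda^{\pm1}$, $k\in\mathbb Z$. These are bounded away from $0$, so $\Phi$ converges by Cauchy's method of majorants.

For small $t$, the map $\Psi(t,z)=\Phi(tz,t/z)$ is defined on $|\lambda|^{-2}<|z|<|\lambda|^2$. It extends to $\mathbb C^*$ by the equation $\Psi(t,\lambda z)=f(\Psi(t,z))$. Its Jacobian is not identically zero, contrary to Theorem 1.3. This proves the first assertion.

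Now suppose that $f$ is formally linearizable at a fixed point with multipliers $\lambda^{\pm1}$. Let $\sigma$ be any field automorphism of $\mathbb C$. Applying $\sigma$ to all coefficients, we obtain a Hénon map of Jacobian $1$ that is formally linearizable at a fixed point with multipliers $\sigma(\lambda)^{\pm1}$. By the first assertion, $|\sigma(\lambda)|=1$ for every $\sigma$. Hence $\lambda$ is algebraic, and all its conjugates lie on the unit circle.

If $\lambda$ were an algebraic integer, it would be a root of unity by Kronecker's theorem. Some iterate of $f$ would then be formally conjugate to a unipotent linear map, and so would have a formal curve of fixed points. This is impossible, because the fixed points of a Hénon map are isolated [FM]. □

*Proof of Theorem 1.2.* Periodic points are isolated, hence algebraic. Let $(x_n)$ be a periodic solution of $x_{n+1}+\delta_nx_{n-1}=P_n(x_n)$, with $P_n$ as in (1.1). At a finite place, choose $n$ with $|x_n|$ maximal. If $|x_n|>1$, then $|P_n(x_n)|=|x_n|^{d_n}>|x_n|$, which contradicts the equation. So all $x_n$ are algebraic integers, and therefore so are the multipliers. Theorem 1.1 now excludes formal linearization.

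Finally, suppose that a point of period $n$ lies in the Fatou set, and take it as the origin. The iterates of $f^n$ are bounded near it. The linear part $A$ of $f^n$ then has bounded powers and $|\det A|=1$, so it is conjugate to a unitary matrix. Any limit of $k^{-1}\sum_{j<k}A^{-j}f^{nj}$ linearizes $f^n$, which we have just excluded. □

## References

[B1] E. Bedford, *Dynamics of polynomial diffeomorphisms of $\mathbb C^2$: foliations and laminations*, arXiv:1501.01402.

[B2] E. Bedford, *Fatou components for conservative holomorphic surface automorphisms*, in Geometric Complex Analysis, Springer, 2018.

[BS1] E. Bedford and J. Smillie, *Polynomial diffeomorphisms of $\mathbb C^2$: currents, equilibrium measure and hyperbolicity*, Invent. Math. 103 (1991), 69–99.

[BS2] E. Bedford and J. Smillie, *Polynomial diffeomorphisms of $\mathbb C^2$, II: stable manifolds and recurrence*, J. Amer. Math. Soc. 4 (1991), 657–679.

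[Ca] J. Cao, *Dynamics on projective K3 surfaces: Herman rings*, arXiv:2609.38013.

[DL] R. Dujardin and M. Lyubich, *Stability and bifurcations for dissipative polynomial automorphisms of $\mathbb C^2$*, Invent. Math. 200 (2015), 439–511.

[ES] A. Eremenko and M. Sodin, *The value distribution of meromorphic functions and meromorphic curves from the point of view of potential theory*, St. Petersburg Math. J. 3 (1992), 109–136.

[FM] S. Friedland and J. Milnor, *Dynamical properties of plane polynomial automorphisms*, Ergodic Theory Dynam. Systems 9 (1989), 67–99.

[FS] J. E. Fornæss and N. Sibony, *Complex Hénon mappings in $\mathbb C^2$ and Fatou–Bieberbach domains*, Duke Math. J. 65 (1992), 345–380.

[GM] J. B. Garnett and D. E. Marshall, *Harmonic Measure*, Cambridge University Press, 2005.

[Ha] W. K. Hayman, *Subharmonic Functions, Vol. 2*, Academic Press, 1989.

[Hö] L. Hörmander, *Notions of Convexity*, Birkhäuser, 1994.

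[IT] K. Iwasaki and Y. Takada, *K3 surfaces, Picard numbers and Siegel disks*, J. Pure Appl. Algebra 227 (2023).

[Mc] C. T. McMullen, *Dynamics on K3 surfaces: Salem numbers and Siegel disks*, J. Reine Angew. Math. 545 (2002), 201–233.

[Mo] J. Moser, *The analytic invariants of an area-preserving mapping near a hyperbolic fixed point*, Comm. Pure Appl. Math. 9 (1956), 673–692.
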